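\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof.]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ent}{\mathbf{H}}

\begin{document}

\title{The second term in the number of graphs\\ with large forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Nikiforov showed that, for some $\delta=\delta(r,\varepsilon)>0$, at most $2^{(1-1/r+\varepsilon)\binom n2}$ graphs of large order $n$ avoid the complete $(r+1)$-partite graph with $r$ classes of size $\delta\log n$ and one of size $n^{1-\sqrt\delta}$. We prove that one may take $\delta=(1-o(1))/\log(1/\varepsilon)$. This is optimal up to a factor $2+o(1)$, and we show that the best constant is the same as in the diagonal Zarankiewicz problem. When the classes have sizes $s,t,\ldots,t,n^{1-\gamma}$, with $t$ a small multiple of $\log n$, we find the exact order of the second term for all $1\le s\le t$: the number $S_n$ of graphs avoiding this graph satisfies
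\[
\log_2S_n=(1-1/r)\binom n2+\Theta\bigl(pn^2\log(1/p)\bigr),\qquad p=(t/n)^{1/s}.
\]
We also find the optimal order of $\delta$ for forbidden induced blow-ups.\medskip

\textbf{Keywords: }\textit{number of graphs; Erd\H{o}s--Stone theorem; Zarankiewicz problem; induced subgraph; entropy}
\end{abstract}

\subsection*{Introduction}

For a graph $F$, let $\PP_n(F)$ be the set of graphs on $[n]$ with no subgraph isomorphic to $F$. If $\chi(F)=r+1\ge3$, put
\[
\sigma_n(F)=\log_2|\PP_n(F)|-(1-1/r)\binom n2 .
\]
The subgraphs of the Tur\'an graph $T_r(n)$ show that $\sigma_n(F)\ge0$. Erd\H{o}s, Kleitman and Rothschild \cite{EKR} proved that $\sigma_n(F)=o(n^2)$ when $F$ is complete, and Erd\H{o}s, Frankl and R\"odl \cite{EFR} did so for every fixed $F$. Balogh, Bollob\'as and Simonovits \cite{BBS} improved this to $O(n^{2-\gamma})$, where $\gamma=\gamma(F)>0$.

Bollob\'as and Nikiforov \cite{BN} allowed $F$ to grow with $n$. In their theorem, and throughout, $K_j(t_1,\ldots,t_j)$ is the complete $j$-partite graph with classes of sizes $t_1,\ldots,t_j$, and $\log$ means $\log_e$.\medskip

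\textbf{Theorem A }\emph{For $r\ge2$ and $0<\varepsilon\le1/2$ there is $\delta>0$ such that, with $t=\lfloor\delta\log n\rfloor$ and $q=\lceil n^{1-\sqrt\delta}\rceil$, all large $n$ satisfy}
\[
\sigma_n\bigl(K_{r+1}(t,\ldots,t,q)\bigr)\le\varepsilon\binom n2 .
\]

They raised the problem of making $\delta$ explicit, so as to estimate $\sigma_n$. Let $\delta_r(\varepsilon)$ be the supremum of all $\delta\in(0,1)$ for which the conclusion holds. The proof in \cite{BN} rests on Nikiforov's theorem \cite{Nik} that a graph with many cliques contains a large blow-up of a clique. Even with the recent bound of Fox, Wigderson and Zhou \cite{FWZ} for that theorem, this route gives no more than $\delta=\varepsilon^{1/2+o(1)}$. Logarithmic dependence is known for blow-ups of triangle-free graphs \cite{GHW}, but not of cliques.

In the corresponding extremal problem, Chv\'atal and Szemer\'edi \cite{CS} showed that the right order of $\delta$ is $1/\log(1/\varepsilon)$. Bollob\'as and Kohayakawa \cite{BK} and Ishigami \cite{Ish} went on to treat the graphs $K_{r+1}(s,t,\ldots,t,q)$. Our main result is a counting theorem for these graphs.

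\begin{theorem}\label{main}
For every $r\ge2$ there is $C=C(r)$ with the following property. Let $1\le s\le t\le q$ and $2^{Ct}q\le n$, and set $F=K_{r+1}(s,t,\ldots,t,q)$ and $p=(t/n)^{1/s}$. Then
\[
\frac{n^{-1/t}}{C}\,pn^2\log\frac1p\ \le\ \sigma_n(F)\ \le\ C\,pn^2\log\frac1p .
\]
\end{theorem}

Fix $0<\gamma<1$ and $0<\tau\le\gamma/C$, and let $t=\lfloor\tau\log n\rfloor$ and $t\le q\le n^{1-\gamma}$. Then $n^{-1/t}$ is bounded away from zero, and so
\[
\sigma_n(F)=\Theta\bigl(pn^2\log(1/p)\bigr)\quad\text{uniformly for }1\le s\le t.
\]
For $s=\lfloor\delta\log n\rfloor$ this is $\Theta(\delta^{-1}e^{-1/\delta}n^2)$. The upper bound also covers the graph of Theorem A when $\delta$ is small, and it gives
\[
\delta_r(\varepsilon)\ge\frac1{\log(1/\varepsilon)+\log\log(1/\varepsilon)+O_r(1)} .
\]
Taking $t=q=h$, we obtain a bound for arbitrary graphs of order $h$.

\begin{corollary}
For every $r\ge2$ there is $C$ such that the following holds. If $H$ is an $(r+1)$-chromatic graph of order $h\le(\log n)/C$, and some proper $(r+1)$-coloring of $H$ has a class of size $s$, then $\sigma_n(H)\le Cs^{-1}h^{1/s}n^{2-1/s}\log n$.
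\end{corollary}

For $s=t$, Theorem \ref{main} determines $\delta_r(\varepsilon)$ only up to a factor $2+o(1)$. Our second theorem identifies this gap with a classical one. Let $\zeta(p)$ be the supremum of all $x$ such that every graph of large order $n$ with at least $p\binom n2$ edges contains $K_2(\lfloor x\log n\rfloor,\lfloor x\log n\rfloor)$. The theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and random graphs give
\[
1\le\zeta(p)\log(1/p)\le2 .
\]
Closing this gap is a well-known open case of the Zarankiewicz problem; see \cite{Mub} for recent work.

\begin{theorem}\label{zar}
For fixed $r\ge2$ and $\varepsilon\to0$,
\[
(1-o(1))\,\zeta\bigl(\varepsilon/\log^2\varepsilon\bigr)\le\delta_r(\varepsilon)\le\zeta(2r^2\varepsilon).
\]
In particular, $\delta_r(\varepsilon)\log(1/\varepsilon)$ and $\zeta(\varepsilon)\log(1/\varepsilon)$ have the same lower limit and the same upper limit.
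\end{theorem}

Our last result concerns induced subgraphs. Let $H$ be a graph on $[h]$, where $h\ge2$. Disjoint sets $A_1,\ldots,A_h$ form an \emph{$H$-pattern} in a graph if, for all $i\ne j$, the sets $A_i$ and $A_j$ are completely joined when $ij\in E(H)$, and have no edges between them otherwise. Let $\PP_n(H;t,q)$ be the set of graphs on $[n]$ with no $H$-pattern of sizes $t,\ldots,t,q$. Let $r(H)$ be the largest $r$ such that, for some $0\le j\le r$, the set $V(H)$ cannot be partitioned into $j$ cliques and $r-j$ independent sets, empty parts being allowed. This is the coloring number of the property of having no induced $H$.

The analogue of Theorem A for $\PP_n(H;t,q)$ was proved in \cite{BN} by means of the induced removal lemma. For fixed $t$ and $q$, a power saving in the error term follows from the work of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}.

\begin{theorem}\label{ind}
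Let $H$ be a graph on $[h]$, where $h\ge2$, and let $r=r(H)$. There is $C=C(H)$ such that if $1\le t\le q$, $0<\varepsilon\le1/2$ and $\varepsilon^{-Ct}q\le n$, then
\[
\bigl\lfloor n^{2-C/t}/C\bigr\rfloor\le\log_2|\PP_n(H;t,q)|-(1-1/r)\binom n2\le\varepsilon\binom n2 .
\]
\end{theorem}

Thus, for $t=\lfloor\delta\log n\rfloor$ and $t\le q\le n^{1-\gamma}$, the best $\delta$ has order $1/\log(1/\varepsilon)$ for every $H$. For $q=\lceil n^{1-\sqrt\delta}\rceil$ one may take $\delta=(2C\log(1/\varepsilon))^{-2}$.

As in \cite{BBS}, we first reduce Theorem \ref{main} to graphs that are nearly $r$-partite. We then weigh the freedom gained inside the classes against the freedom lost between them. The difficulty is that a single $K_2(s,t)$ inside a class may cost only about $2^{-s-t}n$ bits, which is too little when $t$ is large. We overcome it by revealing the neighborhoods of some random vertices, after which most small sets of edges are nearly independent. This is a vertex form of the pinning, or correlation rounding, argument (see Raghavendra and Tan \cite{RT}). Kozma and Samotij \cite{KS} used such conditioning for lower tails of subgraph counts.

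\subsection*{Proofs}

We quote two results. The first is Theorem 1.2 of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite{BBC}. The second, trivial for $r=1$, is due to Erd\H{o}s \cite{Erd}; see also \cite{BNj}.\medskip

\textbf{Theorem B }\emph{Let $r$ and $x$ be positive integers. If a graph $G$ of order $n$ cannot be made $r$-partite by deleting fewer than $x$ edges, then the number of copies of $K_{r+1}$ in $G$ is at least}
\[
\frac{n^{r-1}}{e^{2r}r!}\Bigl(e(G)+x-(1-1/r)\frac{n^2}2\Bigr).
\]

\textbf{Theorem C }\emph{For $r\ge1$ there is $b_r>0$ such that every graph of large order $n$ with more than $(1-1/r)n^2/2$ edges has an edge lying in at least $b_rn^{r-1}$ copies of $K_{r+1}$.}\medskip

The hypotheses of Theorems \ref{main} and \ref{ind} give $n\ge2^C$, so we may always take $n$ to be large. We write $\Ent$ for entropy in bits and $\phi$ for the binary entropy function. Recall that $\phi(1/4)<5/6$ and $\phi(x)\le2\sqrt x$, and that for $x\le1/2$ an $m$-set has at most $2^{\phi(x)m}$ subsets of size at most $xm$.

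A \emph{box} is a product $W=W_1\times\cdots\times W_j$ of disjoint nonempty sets of vertices, called its \emph{sides}. Its \emph{density} in a graph is the proportion of its points whose coordinates span a clique. We shall use the pigeonhole principle in the following form.

\begin{itemize}
\item[$(*)$] Let $g:W\to[0,1]$ and $b\ge0$ satisfy $\sum_{z\in W}(g(z)-b)\ge x>0$. Split each side into at most $2^a$ cells. Then the sum over some product $W'$ of cells is at least $2^{-aj}x$. In particular, $|W'|\ge2^{-aj}x$, and the mean of $g$ on $W'$ exceeds $b$.
\end{itemize}

Part (ii) of the first lemma is a partite form of Nikiforov's theorem \cite{Nik}. We shall need it only for constant densities.

\begin{lemma}\label{box}
Let $j\ge1$, and let $W_0\times\cdots\times W_j$ have density at least $b>0$.

(i) There are a set $B\subset W_0$ with $|B|\ge b|W_0|/2$ and sets $W_i'\subset W_i$ $(1\le i\le j)$ with $|W_i'|\ge(b/4)2^{-j|W_0|}|W_i|$, each completely joined to $B$, such that $W_1'\times\cdots\times W_j'$ has density at least $b/4$.

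(ii) There is $C_1=C_1(j,b)$ such that if $1\le s\le t\le q$, $|W_0|\ge2s/b$ and $|W_i|\ge2^{C_1t}q$ for $i\ge1$, then there is a $K_{j+1}(s,t,\ldots,t,q)$ with classes in $W_0,\ldots,W_j$.
\end{lemma}

\begin{proof}
Let $g$ be the indicator of the cliques in $W_1\times\cdots\times W_j$ with at least $b|W_0|/2$ common neighbors in $W_0$. Its mean is at least $b/2$. Split the sides according to the neighborhoods of their vertices in $W_0$, and apply $(*)$ with $b/4$. This proves (i).

For (ii), shrink $W_0$ to $\lceil2s/b\rceil$ vertices without lowering the density, and apply (i). Then $|B|\ge s$, and the other sides shrink by a factor $2^{O(t)}$. If $j=1$, we are done. Otherwise apply induction to $W_1'\times\cdots\times W_j'$, with $t$ in place of $s$.
\end{proof}

Let $G$ be a uniformly random member of a nonempty family $\GG$ of graphs on $[n]$. For a pair $e$ of vertices, let $\xi_e$ be the indicator of $e\in E(G)$, and let $\pi_e=\Ex\xi_e$. For a set $Q$ of pairs, put $\xi_Q=(\xi_e)_{e\in Q}$ and
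\[
D(Q)=\sum_{e\in Q}\Ent(\xi_e)-\Ent(\xi_Q).
\]
By the subadditivity of entropy, $D$ is nonnegative, $D(Q\cup Q')\ge D(Q)+D(Q')$ for disjoint $Q$ and $Q'$, and
\begin{equation}\label{sub}
\log_2|\GG|\le\sum_e\phi(\pi_e).
\end{equation}
By Pinsker's inequality, the law of $\xi_Q$ is within total variation distance $\sqrt{D(Q)}$ of the product of its marginals. Write $Q[M]$ for the set of pairs of $Q$ contained in $M$.

\begin{lemma}\label{pin}
Fix disjoint subsets of $[n]$, and choose from each, independently and uniformly, a subset of prescribed size. Let $M$ be the union of the chosen sets, and let $m=|M|\ge1$. For every nonempty family $\GG$, set of pairs $Q$ and integer $L\ge1$, there is $\GG'\subset\GG$ with $|\GG'|\ge2^{-Lmn}|\GG|$ such that, with $D$ computed in $\GG'$,
\[
\Ex\, D(Q[M])\le\frac2L\,\Ex|Q[M]| .
\]
\end{lemma}

\begin{proof}
Let $G$ be uniform in $\GG$, and let $G^U$ be the set of its edges that meet $U$. Take copies $M_1,M_2,\ldots$ of $M$, with $G,M,M_1,M_2,\ldots$ independent, and put $R_j=(M_i,G^{M_i})_{i\le j}$. The numbers
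\[
a_j=\sum_{e\in Q}\Prob(e\subset M)\,\Ent(\xi_e\mid R_j)
\]
lie between $0$ and $\mu=\Ex|Q[M]|$. Hence $a_j-a_{j+1}\le\mu/L$ for some $0\le j<L$.

If $e\subset M$, then every other pair in $M$ meets $M\setminus e$. So, for fixed $M$, the chain rule gives
\[
\Ent(\xi_{Q[M]}\mid R_j)\ge\sum_{e\in Q[M]}\Ent(\xi_e\mid R_j,G^{M\setminus e}).
\]
Now fix $e$ and condition $M$ on $e\subset M$. In each of the given subsets $U$, both $M\setminus e$ and $M_{j+1}\setminus e$ are uniform subsets of $U\setminus e$ given their sizes, and the former is never larger. Thus we can couple them so that $M\setminus e\subset M_{j+1}$. It follows that the term of $e$ has conditional mean at least $\Ent(\xi_e\mid R_{j+1})$. Therefore, if $D$ is computed conditionally on $R_j$, the mean of $D(Q[M])$ over $R_j$ and $M$ is at most $a_j-a_{j+1}$.

Given $R_j$, the graph $G$ is uniform in a subfamily $\GG'$. By Markov's inequality, $\GG'$ satisfies the bound on $D$ with probability at least $1/2$. Given $M_1,\ldots,M_j$, there are at most $2^{jmn}$ possible subfamilies, so $|\GG'|<2^{-Lmn}|\GG|$ with probability less than $1/2$. Some outcome has both required properties.
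\end{proof}

We come to the main lemma. Fix $r\ge2$ and put $c=2^{-r^2-2r}$. Let $X,V_2,\ldots,V_r$ be disjoint subsets of $[n]$ with $|V_i|\ge n/(2r)$. Put $Z=V_2\times\cdots\times V_r$, and let $Q$ be the set of pairs between $X$ and $V_2\cup\cdots\cup V_r$. Let $\FF$ be a family of graphs on $[n]$ that agree outside $Q$, and let $0<\theta<1$.

Call an $a$-set $A\subset X$ \emph{rich} if, for every $f:Z\to[0,1]$ of mean at least $c$, there are a graph $G\in\FF$, a set $A'\subset A$ with $|A'|\ge(1-\theta)a$, and a box $W\subset Z$ such that
\begin{itemize}
\item each side of $W$ has at least $c8^{-ra}n/(16r)$ vertices and is completely joined to $A'$ in $G$;
\item the mean of $f$ on $W$ is at least $c/4$.
\end{itemize}

\begin{lemma}\label{rich}
There is $C_2=C_2(r)$ with the following property. Suppose that $|\FF|\ge2^{|Q|-kn}$, and let $a\ge1$, $1\le m\le|X|$ and $0<\kappa<1$. Then there are a set $X_0\subset X$ with
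\[
|X_0|\le\frac{C_2}\theta\Bigl(k+\frac{2^{C_2a}m}\kappa\Bigr)
\]
and, for each $m$-set $M\subset X$, a set $M_0\subset M$, such that the average of $|M_0|$ is at most $\kappa m$ and all $a$-subsets of $M\setminus(X_0\cup M_0)$ are rich.
\end{lemma}

\begin{proof}
Put $\lambda=c4^{-ra}/8$ and $L=\lceil2ra/(\kappa\lambda^2)\rceil$. Let $M$ be a uniform $m$-subset of $X$, and let $z$ be an independent uniform point of $Z$, which we identify with its set of coordinates. Apply Lemma \ref{pin} to $M\cup z$. We obtain a family $\FF'\subset\FF$ of at least $2^{|Q|-(k+Lrm)n}$ graphs, in which $\pi_e$ and $D$ will be computed. The function $\bar D(A)=\Ex_zD(Q[A\cup z])$ satisfies $\Ex\bar D(M)\le\kappa\lambda^2m/a$.

Let $M_0$ be the union of a maximal collection of disjoint $a$-sets $A\subset M$ with $\bar D(A)>\lambda^2$. By superadditivity, $|M_0|\le a\bar D(M)/\lambda^2$, so $\Ex|M_0|\le\kappa m$.

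Call $e\in Q$ \emph{weak} if $\pi_e<1/4$. By (\ref{sub}), at most $6(k+Lrm)n$ pairs are weak. Let $X_0$ consist of the vertices of $X$ lying in more than $c\theta n/(4r)$ weak pairs. Then $|X_0|\le24r(k+Lrm)/(c\theta)$, a bound of the required form.

It remains to show that an $a$-set $A\subset X\setminus X_0$ with $\bar D(A)\le\lambda^2$ is rich. Let $f$ be given. For $v\in V_2\cup\cdots\cup V_r$, let $A_v$ be the set of $u\in A$ such that $uv$ is not weak, and put $A_z=\bigcap_{v\in z}A_v$. Each $u\in A$ is missing from $A_z$ with probability at most $c\theta/2$. Hence $|A_z|<(1-\theta)a$ with probability at most $c/2$. Set $g(z)=0$ for these $z$ and $g(z)=f(z)$ otherwise, so that $g$ has mean at least $c/2$.

Choose $G$ uniformly from $\FF'$. Given $G$, mark the pairs $e\in Q$ independently as follows. A weak pair is marked with probability $1/4$. Any other pair is marked with probability $1/(4\pi_e)$ if it is an edge of $G$, and is left unmarked if it is not. Let $U_i$ be the set of $v\in V_i$ all of whose pairs with $A$ are marked, and let $U=U_2\times\cdots\times U_r$.

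If the variables $\xi_e$ were independent, each $z\in Z$ would lie in $U$ with probability exactly $\omega=4^{-a(r-1)}$. By Pinsker's inequality, the true probability differs from $\omega$ by at most $\sqrt{D(Q[A\cup z])}$. The mean of this error over $z$ is at most $\lambda$. Therefore
\[
\Ex\sum_{z\in U}\bigl(g(z)-c/4\bigr)\ge(\omega c/4-\lambda)|Z|\ge\lambda|Z| .
\]
Fix $G$ and a marking for which the sum is at least $\lambda|Z|$. Split each $U_i$ according to $A_v$. By $(*)$, some product $W$ of cells has $|W|\ge2^{-ra}\lambda|Z|$, and the mean of $g$ on $W$ exceeds $c/4$. The sides of $W$ then have the required size. On $W$ the set $A_z$ is a constant set $A'$, and $|A'|\ge(1-\theta)a$ because $g$ is positive somewhere on $W$. Finally, the pairs between $A'$ and the sides of $W$ are marked and not weak, so they are edges of $G$.
\end{proof}

The next lemma gives the rough structure of the graphs to be counted.

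\begin{lemma}\label{part}
For $r\ge2$ and $0<\alpha\le1/(8r)$ there is $C_3=C_3(r,\alpha)$ with the following property. Let $1\le s\le t\le q$, $2^{C_3t}q\le n$ and $F=K_{r+1}(s,t,\ldots,t,q)$. Then all but at most $2^{(1-1/r)\binom n2+1}$ graphs in $\PP_n(F)$ have a vertex partition $V_1,\ldots,V_r$ such that

(a) $|V_i|\ge n/(2r)$ for all $i$;

(b) every box $W_1\times\cdots\times W_r$ with $W_i\subset V_i$ and $|W_i|\ge\alpha n/2$ has density at least $2^{-r^2}$;

(c) at most $C_3s$ vertices have $\alpha n$ or more neighbors in their own class.
\end{lemma}

\begin{proof}
Choose small positive constants $\beta$, $\lambda$, $\rho$ in this order, and then a large $C_3$. In a graph from $\PP_n(F)$, the proportion of $(r+1)$-sets spanning cliques is at most $\rho$. Otherwise, by averaging, some box with $r+1$ sides of size $\lfloor n/(r+1)\rfloor$ would have density at least $\rho$, and Lemma \ref{box} would give a copy of $F$.

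Let $\GG$ consist of the graphs in $\PP_n(F)$ that cannot be made $r$-partite by deleting at most $\beta n^2$ edges. Suppose that $\log_2|\GG|>(1-1/r)\binom n2$. Apply Lemma \ref{pin} with all pairs, a uniform $(r+1)$-set $M$ and $L=\lceil\sqrt n\rceil$. Let $G$ be uniform in the resulting subfamily, and let $\Gamma$ be the graph of pairs with $\pi_e\ge\lambda$. By (\ref{sub}),
\[
e(\Gamma)\ge\bigl(1-1/r-\phi(\lambda)-o(1)\bigr)n^2/2 ,
\]
and by Pinsker's inequality,
\[
\rho\ge\Prob(M\text{ is a clique of }G)\ge\lambda^{\binom{r+1}2}\Prob(M\text{ is a clique of }\Gamma)-o(1).
\]
So $\Gamma$ has at most $\lambda n^{r+1}$ copies of $K_{r+1}$. By Theorem B, it can be made $r$-partite by deleting at most $\beta n^2/2$ edges. But on average $G$ has at most $\lambda n^2/2\le\beta n^2/2$ edges outside $\Gamma$, contradicting the definition of $\GG$. Hence $\log_2|\GG|\le(1-1/r)\binom n2$.

For each graph in $\PP_n(F)\setminus\GG$, take an $r$-partition with as few edges inside the classes as possible. The partition and these edges can be chosen in at most $r^n2^{\phi(\beta)n^2}$ ways. There are at most $(1-1/r)n^2/2$ pairs between the classes, and this bound drops by $n^2/(8r^2)$ if (a) fails.

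If the edges between the classes are chosen uniformly at random, a box as in (b) has expected density $2^{-\binom r2}\ge2\cdot2^{-r^2}$. One pair affects this density by at most $4/(\alpha n)^2$. By the bounded differences inequality, (b) fails with probability at most $2^ne^{-\eta n^2}$, where $\eta=\eta(r,\alpha)>0$. As $\beta$ is small, (a) or (b) fails for at most $2^{(1-1/r)\binom n2}$ of our graphs.

Finally, we deduce (c) from (a) and (b). By the choice of the partition, a vertex with at least $\alpha n$ neighbors in its own class has at least $\alpha n$ in every class. Put $b=2^{-r^2}(\alpha/2)^r$, and suppose that $W_0$ is a set of $\lceil2s/b\rceil\le\alpha n/2$ such vertices. Applying (b) to their neighborhoods, we see that $W_0\times(V_1\setminus W_0)\times\cdots\times(V_r\setminus W_0)$ has density at least $b$. Lemma \ref{box} then gives a copy of $F$, a contradiction.
\end{proof}

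The following setup is common to Theorems \ref{main} and \ref{zar}. Assign to each nonexceptional graph a partition as in Lemma \ref{part}. Let $S$ be the set of vertices counted in (c). Let $Y$ be the set of vertices adjacent to less than a quarter of some class other than their own. Fix the partition, $S$ and $Y$; there are at most $(4r)^n$ choices. Let $N\le(1-1/r)n^2/2$ be the number of pairs between the classes.

Write $\GG(I)$ for the family of our graphs with these data whose edges inside the classes form the graph $I$. For an integer $k\ge1$, let
\[
\II_k=\bigl\{I:|\GG(I)|\ge2^{N-kn}\bigr\}.
\]
Then $\sum_I|\GG(I)|\le\sum_{k\ge1}|\II_k|2^{N-(k-1)n}$. Consequently, for $\Lambda\ge0$,
\begin{equation}\label{red}
\text{if always }\ \log_2|\II_k|\le kn/2+\Lambda,\quad\text{then }\ \sigma_n(F)\le\Lambda+O(n).
\end{equation}
Also, let $I\in\II_k$ and $X\subset V_1$, and define $Q$ as before Lemma \ref{rich}. By the pigeonhole principle, $\GG(I)$ contains a family $\FF$ of at least $2^{|Q|-kn}$ graphs that agree outside $Q$. We shall always apply Lemma \ref{rich} to such a family. By symmetry, any class can play the role of $V_1$.\bigskip

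\begin{proof}[Proof of Theorem \ref{main}.]
We begin with the lower bound. Put a $K_2(s,t)$-free graph into a class $V_1$ of $T_r(n)$ of size $m=\lceil n/r\rceil$. The result contains no $F$. Indeed, each of the other $r-1$ classes could meet only one class of $F$, so two classes of $F$ would lie in $V_1$. Since $e(T_r(n))\ge(1-1/r)\binom n2+n/5$ for large $n$, we obtain
\begin{equation}\label{low}
\sigma_n(F)\ge n/5+\log_2|\PP_m(K_2(s,t))| .
\end{equation}
Let $p_0=pn^{-1/t}/6$ and $j=\lfloor p_0\binom m2\rfloor$. In a uniformly random graph with $m$ vertices and $j$ edges, the expected number of copies of $K_2(s,t)$ is at most
\[
n^s(en/t)^tp_0^{st}=(e6^{-s})^t\le1/2 .
\]
Hence $|\PP_m(K_2(s,t))|\ge p_0^{-j}/2$. As $\log(1/p_0)=O(\log n)$, inequality (\ref{low}) gives $\sigma_n(F)\ge p_0\binom m2\log_2(1/p_0)$, and the lower bound follows.

For the upper bound, we use the setup above with a small $\alpha=\alpha(r)$, to be chosen below, and we take $C$ large in terms of $r$ and $\alpha$. Note that $1/n\le p\le2^{-C}$. Let $I\in\II_k$, and let $I'$ be obtained from $I$ by deleting all edges that meet $S\cup Y$. Put $d_0=128e^2p/c$.\medskip

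\textbf{Claim. }\emph{There is $C_4$, depending only on $r$, such that for $d_0\le d\le\alpha$ the number of vertices of degree at least $dn$ in $I'$ is at most}
\[
C_4\log(1/d)\Bigl(k+2^{C_4s}\Bigl(1+\frac{s-1}d\Bigr)\Bigr).
\]

Using a maximum cut, split each class in two so that every vertex has at least half of its $I'$-neighbors in the opposite part. It suffices to bound the set $X$ of vertices of degree at least $dn$ in one part of $V_1$. Each vertex of $X$ has at least $dn/2$ neighbors in $I'$ outside $X$.

Put $\theta=1/\log(1/d)<1/2$, and let $a$ be the least integer with $(1-\theta)a>s-1$. Then
\[
0\le a-1\le2(s-1),\qquad a\le s/(1-\theta)\le(1+2\theta)s\le2s .
\]
Let $\ell=1+\lceil4(a-1)/d\rceil$. We may assume that $|X|\ge2\ell$, as otherwise the required bound holds. Apply Lemma \ref{rich} with $m=2\ell$ and $\kappa=1/4$. It is enough to prove that $|X|<4|X_0|$, so suppose the contrary. Then $|M\cap X_0|+|M_0|$ is at most $\ell$ on average. Hence there is an $\ell$-set $M'\subset X$ all of whose $a$-subsets are rich.

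For $y\in[n]\setminus X$, let $x_y$ be the number of $I'$-neighbors of $y$ in $M'$; put $x_y=0$ for $y\in X$. The mean of $x_y-a+1$ over $[n]$ is at least $\ell d/2-(a-1)\ge\ell d/4$. By convexity,
\[
\sum_y\binom{x_y}a\ge\frac1{a!}\sum_y\max(x_y-a+1,0)^a\ge n\Bigl(\frac d4\Bigr)^a\binom\ell a .
\]
So, for some $a$-set $A\subset M'$, the set $B$ of its common $I'$-neighbors outside $X$ satisfies
\[
|B|\ge n\Bigl(\frac d4\Bigr)^a\ge n16^{-s}d^{(1+2\theta)s}=n\Bigl(\frac d{16e^2}\Bigr)^s\ge n\Bigl(\frac{8p}c\Bigr)^s\ge\frac{8t}c .
\]

For $z\in Z$, let $f(z)$ be the proportion of $y\in B$ such that $\{y\}\cup z$ is a clique. Since $B\subset V_1\setminus X$, the function $f$ is the same for all graphs in $\FF$. Since $B\cap Y=\emptyset$, each $y\in B$ is adjacent to at least a quarter of each of $V_2,\ldots,V_r$. Apply (b) to $V_1$ and these neighborhoods. It shows that their product has density at least $2^{-r^2}$, and so $f$ has mean at least $c$.

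As $A$ is rich, we obtain a graph $G\in\FF$, a set $A'\subset A$ with $|A'|\ge s$, and a box $W$. The sides of $W$ have size at least $2^{-O(t)}n$, and $B\times W$ has density at least $c/4$ in $G$. By Lemma \ref{box}, there is a $K_r(t,\ldots,t,q)$ with classes in $B$ and in the sides of $W$. It is completely joined to $A'$, so $G$ contains $F$. This contradiction proves the Claim.\medskip

Next we bound $|Y|$. For $v\in V_i$, the proportion of the possible neighborhoods outside $V_i$ that put $v$ in $Y$ is at most $r2^{-n/(12r)}\le2^{-n/(13r)}$. Different vertices of $V_i$ involve disjoint sets of pairs. Hence, if $\II_k$ is nonempty, then $|Y\cap V_i|\le13rk$ and $|Y|\le13r^2k$.

To specify $I\in\II_k$, we give the $I$-neighborhoods of the vertices of $S$ and of $Y\setminus S$, then the degree sequence of $I'$, and finally the neighborhoods in $I'$. Let $d$ run over the numbers $d_0,2d_0,4d_0,\ldots$ not exceeding $\alpha$. Each degree in $I'$ is less than $d_0n$ or lies in some interval $[dn,2dn)$. By the Claim,
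\begin{align*}
\log_2|\II_k|\le{}&C_3sn+13r^2\phi(\alpha)kn+n\log_2n+\phi(d_0)n^2\\
&+C_4n\sum_d\phi(2d)\log(1/d)\Bigl(k+2^{C_4s}\Bigl(1+\frac{s-1}d\Bigr)\Bigr).
\end{align*}
With absolute implied constants,
\[
\sum_d\phi(2d)\log(1/d)=O(\alpha\log^2\alpha),\qquad\sum_d\frac{\phi(2d)\log(1/d)}d=O(\log^3n).
\]
Since $C_4$ does not depend on $\alpha$, we can choose $\alpha$ so that the coefficient of $kn$ is at most $1/2$. Now (\ref{red}) gives
\[
\sigma_n(F)\le\phi(d_0)n^2+O(n\log n)+O\bigl(2^{C_4s}n(1+(s-1)\log^3n)\bigr).
\]
The first two terms are $O(pn^2\log(1/p))$, because $1/n\le p\le2^{-C}$. If $s=1$, the third term is $O(n)$. If $s\ge2$, it is $O(pn^2)$, because $2^{C_4s}\le n^{1/4}$ and $p\ge n^{-1/2}$. All implied constants depend only on $r$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zar}.]
Given $\delta$, let $F=K_{r+1}(t,\ldots,t,q)$ be the graph of Theorem A. Suppose first that $\zeta(2r^2\varepsilon)<\delta<1$. For infinitely many $m$, putting $n=rm$, there is a $K_2(t,t)$-free graph of order $m$ with at least $2r^2\varepsilon\binom m2>\varepsilon\binom n2$ edges. Counting its subgraphs in (\ref{low}), we get $\sigma_n(F)>\varepsilon\binom n2$. This proves the upper bound.

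For the lower bound, fix $0<\theta<1/3$, and choose $\alpha\le1/(8r)$ with $rC_2\phi(\alpha)/\theta\le1/2$. Let $\varepsilon$ be small in terms of $r$ and $\theta$, and set
\[
p=\frac{\varepsilon}{\log^2\varepsilon},\qquad\delta=(1-3\theta)\zeta(p),\qquad T=\Bigl\lceil\frac t{1-2\theta}\Bigr\rceil,\qquad m=\lceil n^{1-\theta}\rceil .
\]
Let $n\to\infty$. Since $\delta\le2/\log(1/p)$ is small, we have $2^{2C_2T}m=o(n)$, and $n/q$ exceeds $2^{Ct}$ for a constant $C=C(r,\theta)$ as large as we need. Since $1-3\theta<(1-2\theta)(1-\theta)$, every graph with at most $m$ vertices and at least $p\binom m2$ edges contains $K_2(T,T)$.

Let $I\in\II_k$, and apply Lemma \ref{rich} with $X=V_1$, $a=2T$ and $\kappa=p/2$. Then $|X_0|\le C_2k/\theta+o(n)$. We claim that $I$ has fewer than $2p\binom{|V_1|}2$ edges in $V_1\setminus X_0$.

Otherwise, by averaging, some set $M\setminus(X_0\cup M_0)$ spans at least
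\[
2p\binom m2-\kappa m(m-1)=p\binom m2
\]
edges of $I$. It contains a $K_2(T,T)$, whose vertex set $A$ is rich. Let $f$ be the indicator of the cliques in $Z$. It is the same for all graphs in $\FF$, and by (b) its mean is at least $c$. Take the corresponding $G$, $A'$ and $W$. The set $A'$ omits at most $2\theta T$ vertices of $A$, so it contains a $K_2(t,t)$. The sides of $W$ contain a $K_{r-1}(t,\ldots,t,q)$; this is trivial for $r=2$, and follows from Lemma \ref{box} for $r\ge3$. Together they form a copy of $F$ in $G$, a contradiction.

The same holds in every class. Thus $I$ is specified by the $r$ sets $X_0$, the neighborhoods of the vertices of $S$, the neighborhoods of the remaining vertices of the sets $X_0$, and at most $pn^2$ further edges. Hence
\[
\log_2|\II_k|\le\frac{rC_2\phi(\alpha)}\theta\,kn+\phi(p)n^2+o(n^2),
\]
uniformly in $k$. By (\ref{red}), $\sigma_n(F)\le(\phi(p)+o(1))n^2\le\varepsilon\binom n2$. So $\delta_r(\varepsilon)\ge(1-3\theta)\zeta(p)$ for all small $\varepsilon$, as required.
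\end{proof}

For Theorem \ref{ind} we need a colored form of the Chv\'atal--Szemer\'edi theorem. Its proof uses dependent random choice (see \cite{FS}).

\begin{lemma}\label{col}
For $r\ge1$ and $h\ge2$ there is $C_5$ with the following property. Let $t\ge1$, $0<\eta\le1/2$ and $u\ge\eta^{-C_5t}$. Let $\Gamma$ be a graph of order $u$ with at least $(1-1/r+\eta)\binom u2$ edges, and color all pairs of its vertices red or blue. Then there are $r+1$ disjoint sets, pairwise completely joined in $\Gamma$, each of which is the vertex set of a monochromatic $K_h(t,\ldots,t)$ in the coloring.
\end{lemma}

\begin{proof}
Fix $\ell\ge2$. By Ramsey's theorem and averaging, in a large colored set one of the colors makes a proportion $\Omega_\ell(1)$ of the $\ell$-sets monochromatic. So Lemma \ref{box} gives the following fact.

\begin{itemize}
\item[(R)] There is $C(\ell)$ such that every set of at least $2^{C(\ell)T}$ vertices contains a monochromatic $K_\ell(T,\ldots,T)$.
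\end{itemize}

Call a box $B\times W_1\times\cdots\times W_j$ \emph{$b$-ready} if its density in $\Gamma$ is at least $b$ and $B$ is the vertex set of a monochromatic $K_\ell(T,\ldots,T)$, where $\ell=\lceil4h/b\rceil$ and $T=\lceil4t/b\rceil$. Apply Lemma \ref{box}(i) to such a box. The resulting subset of $B$ meets at least $b\ell/4\ge h$ classes in at least $bT/4\ge t$ vertices each. We thus obtain a monochromatic $K_h(t,\ldots,t)$ that is completely joined to the sides of a box $W_1'\times\cdots\times W_j'$ of density at least $b/4$. For fixed $b$, the sides have shrunk by a factor $2^{O(t)}$.

If $j=1$, we find the last set in $W_1'$ by (R). If $j\ge2$, then for at least $b|W_1'|/8$ vertices $v\in W_1'$ the box $\{v\}\times W_2'\times\cdots\times W_j'$ has density at least $b/8$. Applying (R) to these vertices, we get a $(b/8)$-ready box with one side fewer, and we repeat. Hence, for large $C_5$, it suffices to find a $b$-ready box with $b=b_r/2$, $j=r$ and all $|W_i|\ge\sqrt u$.

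Let $\Gamma_0$ consist of the edges of $\Gamma$ lying in at least $b_ru^{r-1}$ copies of $K_{r+1}$. Theorem C, applied to the remaining edges, gives $e(\Gamma_0)\ge\eta u^2/4$. Put $a=\ell T$, and consider the common $\Gamma_0$-neighborhood of $2a$ independent random vertices. Its expected size is at least $u(\eta/2)^{2a}\ge\sqrt u+1$. The expected number of its $a$-subsets with fewer than $\sqrt u$ common $\Gamma_0$-neighbors is at most $u^a(u^{-1/2})^{2a}=1$. Deleting a vertex from each such subset, we find a set of at least $\sqrt u$ vertices containing none of them.

Choose $B$ in this set by (R), and let $W_1$ consist of $\lceil\sqrt u\rceil$ common $\Gamma_0$-neighbors of $B$. Each edge between $B$ and $W_1$ lies in at least $bu^{r-1}$ copies of $K_{r+1}$ whose other vertices avoid $B\cup W_1$. Choose disjoint sets $W_2,\ldots,W_r$ of size $\lceil\sqrt u\rceil$ at random outside $B\cup W_1$. The expected density of $B\times W_1\times\cdots\times W_r$ is at least $b$, so some choice gives a $b$-ready box.
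\end{proof}

\begin{proof}[Proof of Theorem \ref{ind}.]
By a \emph{frame} we mean a sequence of $h$ disjoint $t$-sets of vertices.

For the lower bound, choose $j$ such that $V(H)$ has no partition into $j$ cliques and $r-j$ independent sets. Make $j$ classes of $T_r(n)$ complete, leave the others empty, and choose the edges between the classes arbitrarily. No such graph contains an induced $H$.

Let $p_0=(4n^{2/t})^{-h^2}$, and let $J$ be a uniformly random graph on a largest class with $\lfloor p_0\binom{\lceil n/r\rceil}2\rfloor$ edges. The probability that some two disjoint $t$-sets are joined by at least $t^2/h^2$ edges of $J$ is at most $n^{2t}2^{t^2}p_0^{t^2/h^2}<1$. Fix $J$ with no such sets. By averaging, every frame has a transversal spanning no edge of $J$. So reversing the adjacency of any set of pairs from $J$ creates no $H$-pattern of sizes $t,\ldots,t$. This gives $2^{e(T_r(n))+e(J)}$ members of $\PP_n(H;t,q)$ and proves the lower bound.

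For the upper bound, take a large $C_6=C_6(H)$, and put
\[
\lambda=\varepsilon^2/64,\qquad u=\lceil\varepsilon^{-C_6t}\rceil,\qquad m=u^2,\qquad L=m^4 .
\]
If $C$ is large, then $n\ge m^{h+6}q$ and $Lmn\le(\varepsilon/4)\binom n2$. Suppose that the upper bound fails. Apply Lemma \ref{pin} to $\PP_n(H;t,q)$, with all pairs and a uniform $m$-set $M$. Let $G$ be uniform in the resulting subfamily, and let $\tilde G$ have independent edges with the same probabilities $\pi_e$. By Pinsker's inequality, the total variation distance between $G[M]$ and $\tilde G[M]$, averaged over $M$, is at most $1/m$.

Let $\Gamma$ be the graph of pairs with $\lambda\le\pi_e\le1-\lambda$. Since $\phi(\lambda)\le\varepsilon/4$, inequality (\ref{sub}) shows that $\Gamma$ has edge density at least $1-1/r+\varepsilon/2$. So, with probability at least $\varepsilon/4$, the edge density of $\Gamma[M]$ is at least $1-1/r+\varepsilon/4$. Fix such an $M$. A proportion at least $\varepsilon/8$ of its $u$-subsets then have edge density at least $1-1/r+\varepsilon/8$; call these subsets \emph{dense}.

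Color a pair red if $\pi_e\ge1/2$ and blue otherwise. Apply Lemma \ref{col}, with $\eta=\varepsilon/8$, to a dense subset. By the maximality of $r$, the set $V(H)$ can be partitioned into $r+1$ parts, with a clique for each red set found and an independent set for each blue one. Give the vertices of each part distinct classes of the corresponding $K_h(t,\ldots,t)$. We obtain a frame in which each adjacency or nonadjacency required by an $H$-pattern has probability at least $\lambda$.

Fix one such frame in each dense subset, and let $A$ be the frame of a uniformly random dense subset. Any $i$ given vertices all lie in $A$ with probability at most $(8/\varepsilon)(u/m)^i=(8/\varepsilon)u^{-i}$. Let $E_A$ be the event that $A$ is an $H$-pattern in $\tilde G$, and consider the function of $\tilde G$ given by
\[
X=\Ex_A\,\frac{\mathbf 1_{E_A}}{\Prob_{\tilde G}(E_A)} .
\]
Clearly $\Ex X=1$. Two frames $A$ and $A'$ with $i$ common vertices have at most $hti$ common pairs, so $\Prob(E_A\cap E_{A'})\le\lambda^{-hti}\Prob(E_A)\Prob(E_{A'})$. Since $C_6$ is large,
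\[
\Ex X^2\le1+\frac8\varepsilon\sum_{i\ge1}\binom{ht}i\Bigl(\frac{\lambda^{-ht}}u\Bigr)^i\le2 .
\]
Hence $\Prob(X>0)\ge1/2$. Averaging over $M$, we see that $G[M]$ contains an $H$-pattern of sizes $t,\ldots,t$ with probability at least $\varepsilon/8-1/m>1/m$.

On the other hand, a graph in $\PP_n(H;t,q)$ has at most $n^{(h-1)t}q^t$ such patterns, because the first $h-1$ sets leave fewer than $q$ candidates for the vertices of the last. So the same probability is at most
\[
n^{(h-1)t}q^t(m/n)^{ht}=(m^hq/n)^t\le1/m .
\]
This contradiction completes the proof.
\end{proof}

\subsection*{Concluding remarks}

1. A condition like $2^{Ct}q\le n$ is needed in Theorem \ref{main}. If $t\le\log n$ and $q\ge\max(2^{1-t}n,\log^3n)$, then by Chernoff's inequality almost all graphs of order $n$ contain no $K_2(t,q)$.\medskip

2. For $t=o(\log n)$, the two bounds in Theorem \ref{main} differ by the unbounded factor $n^{1/t}$, and we have not determined the order of $\sigma_n(F)$. It is natural to ask whether
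\[
\sigma_n(F)=\Theta\bigl(n+\log|\PP_{\lceil n/r\rceil}(K_2(s,t))|\bigr)
\]
throughout the range of the theorem. The lower bound is (\ref{low}), and our proof gives the upper bound when $t$ has order $\log n$.\medskip

3. None of the proofs uses Szemer\'edi's Regularity Lemma, either directly or through a removal lemma.

\end{document}
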